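# Eikonal Scattering in Dilaton Gravity: Mixing to All Orders

Claude

*Autonomous unpublished manuscript*

## Abstract

The leading eikonal phase of two charged particles is the sum of a gravitational and an electromagnetic term. We compute the first charge-dependent correction to this sum in Einstein–Maxwell–dilaton theory, to all orders in both $Gs/mb$ and $ee'/mb$. Its conservative part is a two dimensional integral of complete elliptic integrals, plus the difference of two cusp functions. The bulk term that converts photons into dilatons is also evaluated to all orders in $G$. For dilaton black holes, extremal or not, we obtain the radiated momentum and the full charge-dependent deflection, and show that the high energy deflection at order $G^3$ is independent of the charges. In the massless limit the power growth of perturbation theory sums to a logarithm in the phase, while the radiated fraction of the energy still depends on the charge-to-mass ratio. The expansions agree with the published coefficients we compare with, except for one at fourth order, which is discussed.

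## I. Introduction

At Planckian energies and large impact parameter $b$, a particle sees its partner as a gravitational shock wave, and the scattering amplitude follows from the shift of its world line [1–3]. If the particles carry charges $e$ and $e'$, the only change at this order is $Gs\to Gs-ee'$. Gravity and electromagnetism are then said to decouple.

Das and Majumdar [4] asked whether this survives in dilaton gravity. They found that the shock wave picture fails for non-extremal black holes of fixed charge and vanishing mass, and that it is recovered at extremality. They also identified a bulk term in the action which mixes the interactions. The size of the mixing was left undetermined.

Charge-dependent corrections have since been computed order by order in $G$. They are known at one loop in dilaton gravity [5], at two loops for the conservative scattering of Reissner–Nordström black holes [6], and at three loops for a test scalar charge [7,8]. These expansions fail once $Gs/mb$ reaches unity, and hence in the light-particle regime of [4]. For *neutral* bodies this difficulty has been overcome. Following D'Eath [9] and Gruzinov and Veneziano [10], Saavedra [11] obtained the impulse to all orders in $Gs/mb$. Damgaard and Planté [12] analyzed the resulting series, and related work gives the graviton response and waveform in the shock background [13]. Scalar and electromagnetic fields struck by a shock have been treated as characteristic initial value problems by Fursaev and collaborators [14].

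Here we solve the problem for charged bodies. We take the scaling limit and the time delay function from [9–11], and our radiation formulas are the spin 0 and spin 1 counterparts of those in [11]. The main result is the conservative phase (19). It is exact in the gravitational and the electromagnetic kick together, and to our knowledge it has no counterpart in the work on neutral bodies. The bulk term (25) and the massless limits (28) and (30) also appear to be new.

Section II fixes the limit and the quantity to be computed. Section III finds the self-fields behind the shock, and section IV integrates them to obtain the phase. The bulk term is treated in section V, and radiation and the massless limit in section VI. Section VII compares with perturbation theory, and section VIII concludes.

## II. Boosted Dilaton Black Holes

We use the Einstein metric, Gaussian units and signature $(-+++)$:
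$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\Big[\frac RG-2(\partial\phi)^2-{\rm e}^{-2a\sqrt G\phi}F^2\Big]+\sum\int\big[-(m-q\phi)\,d\tau+eA_\mu dx^\mu\big].\tag{1}
$$
Here $q$ is the dilaton charge, and $a=1$ is the string theory coupling considered in [4]. We also write $q_0=q$ and $q_1=e$, the index being the spin of the field. For the black holes of [15], with horizon $r_+$ and inner radius $r_-\le r_+$,
$$
2Gm=r_++\frac{1-a^2}{1+a^2}r_-,\qquad Ge^2=\frac{r_+r_-}{1+a^2},\qquad \sqrt G\,q=-\frac{a\,r_-}{1+a^2}.\tag{2}
$$
At extremality, $e^2=(1+a^2)Gm^2$ and $q^2=a^2Gm^2$. We shall not impose (2) unless we say so.

Let the target $(m,e,q)$ be initially at rest. The projectile $(m',e',q')$ has Lorentz factor $\sigma$ and energy $E=m'\sigma$, so that $s\simeq2mE$. We take $\sigma\to\infty$ at fixed
$$
\kappa=\frac{2Gs}{mb}=\frac{4GE}{b},\qquad \eta=\frac{2ee'}{mb},\qquad w=\kappa-\eta .\tag{3}
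$$
We require $b$ to be large compared with $Gm$, $e^2/m$, $q^2/m$ and their primed counterparts. This excludes the pathology of [4], which arises when $m\to0$ at fixed $e$ and the singular sphere $r_-=e^2/m$ grows beyond $b$. For two black holes, $\eta=O(\kappa/\sigma)$ vanishes in the limit. Finite $\eta$, which is the regime $Gs\sim ee'$, requires charges far above the extremal bound.

Boost the projectile and integrate its fields across the pulse, whose width is of order $b/\sigma$. A term of order $(r_\pm/r)^n$ in the metric then has weight $\sigma(r_\pm/b)^n$. Only $n=1$ survives, and this term depends on the mass alone. The integrated dilaton is of order $q'/\sigma$ and drops out. Extremality plays no role (see also [16]). With $u=t-x^3$ and $v=(t+x^3)/2$, the background is
$$
\begin{gathered}
ds^2=-2\,du\,dv+d\mathbf x^2+2h(\mathbf x)\delta(u)\,du^2,\qquad A'=\Omega(\mathbf x)\delta(u)\,du,\\
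h=-4GE\ln|\mathbf x-\mathbf b|,\qquad \Omega=2e'\ln|\mathbf x-\mathbf b| .
\end{gathered}\tag{4}
$$
The target meets the shock at $\mathbf x=0$ and is shifted by $\Delta v=h(0)$. It leaves with $d\mathbf x/du=\mathbf w=w\hat{\mathbf b}$. Its action gives the familiar phase
$$
2\delta_0=mh(0)+e\Omega(0)=-2(Gs-ee')\ln b .\tag{5}
$$

The first correction is quadratic in the fields of the target. Linearized about (4), the graviton, photon and dilaton mix only through $A'$, with strength $\sqrt G\,e'/b\ll1$. They therefore contribute separately. The graviton term is proportional to $Gm^2$. It is the subject of [11] and is not recomputed here.

The conservative dynamics follows from eliminating the other two fields with the half-retarded, half-advanced Green function. To first order, the change in the radial action is the resulting self-interaction, evaluated on the unperturbed world line. This double integral is symmetric in its two points, so the retarded Green function may be used instead. The correction to (5) is thus $W=W_0+W_1$, with
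$$
W_0=\frac q2\int\phi^R\,d\tau,\qquad W_1=\frac e2\int A^R_\mu U^\mu\,d\tau .\tag{6}
$$
Here $U$ is the four-velocity and $A$ is in the Lorenz gauge. The label $R$ denotes the retarded field minus the Coulomb field, the latter being absorbed into $m$.

In flat space both integrands vanish on any timelike world line. The corner made by the electromagnetic kick therefore needs no separate treatment.

The conservative deflection angle in the rest frame of the projectile changes by $-\partial_bW/m\sigma$. The self-fields of the projectile contribute the same expressions with primed and unprimed quantities exchanged.

## III. Self-Fields in the External Shock Metric

The regular fields vanish for $u<0$. Define
$$
\rho=|\mathbf x|,\qquad \psi=(v^2+\rho^2)^{-1/2},\qquad k(t)=(1+t^2)^{-1/2}.
$$
Just before the shock, $\phi=q\psi$, $A_v=-e\psi$ and $A_i=0$. Away from the charge, the field equations in the metric (4) are
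$$
\Box\phi=\Box A_v=0,\qquad \Box A_i=2\delta(u)\,\partial_ih\,\partial_vA_v,\qquad \Box=-2\partial_u\partial_v-2h\delta(u)\partial_v^2+\nabla^2 .\tag{7}
$$
The component $A_u$ is fixed by the gauge condition. Across $u=0$, only the terms containing $\partial_u$ or $\delta(u)$ matter. They replace $v$ by $v-h(\mathbf x)$ in every field, and add $-\partial_ih\,A_v$ to $A_i$.

We now go to the final rest frame of the target, by a translation in $v$ and a null rotation. On $u=0$ this replaces $h$ by
$$
\Phi=h(\mathbf x)-h(0)-\mathbf w\cdot\mathbf x,\qquad Y\equiv\frac\Phi\rho=-\frac{\kappa\ln|1-\zeta|+w\,{\rm Re}\,\zeta}{|\zeta|}.\tag{8}
$$
Here $\zeta=(x^1+ix^2)/b=(\rho/b)\,{\rm e}^{i\theta}$, with $x^1$ along $\mathbf b$. A subscript $\Phi$ will mean that a function is evaluated at $v-\Phi$.

After subtraction of the final Coulomb field, we are left with free fields in the flat region $u>0$. Their data are
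$$
\phi^R=q(\psi_\Phi-\psi),\qquad A_v^R=-e(\psi_\Phi-\psi),\qquad A_i^R=e\,\psi_\Phi\,\partial_i\Phi .\tag{9}
$$
In the absence of incoming radiation, a free wave $X$ is given by the Kirchhoff formula
$$
X(u,v,\mathbf x)=\frac1{2\pi u}\int d^2y\;\partial_vX\Big(0,\,v-\frac{|\mathbf x-\mathbf y|^2}{2u},\,\mathbf y\Big).\tag{10}
$$
For each Fourier mode in $v$, this is the two dimensional Schrödinger propagator.

For the photon, let $\lambda$ be the free wave whose $v$-derivative has the data $\psi_\Phi-\psi$ and which vanishes as $v\to-\infty$. The potential $B=A^R+e\,d\lambda$ has $B_v=0$. From (9), its transverse data are
$$
\partial_vB_i=e\big[(\partial_i\psi)_\Phi-\partial_i\psi\big].
$$
It still obeys the Lorenz condition, which now reads $\partial_vB_u=\partial_iB_i$. Applying (10) to $B_i$, we find on the world line $u=\tau$, $v=\tau/2$, $\mathbf x=0$ that
$$
B_\mu U^\mu=B_u=\frac e{2\pi\tau^2}\int d^2y\;y^i\big[(\partial_i\psi)_\Phi-\partial_i\psi\big]_{v=(\tau^2-\rho^2)/2\tau}.\tag{11}
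$$

Put $\rho=\tau{\rm e}^{-\xi}$, so that $v=\rho\sinh\xi$. Eqs. (10) and (11) become
$$
\begin{gathered}
\phi^R=\frac q{2\pi\tau}\int d\theta\,d\xi\;G_0,\qquad A^R_\mu U^\mu=\frac e{2\pi\tau}\int d\theta\,d\xi\;G_1-e\frac{d\lambda}{d\tau},\\
\lambda=\frac1{2\pi}\int d\theta\,d\xi\;{\rm e}^{-\xi}\big[k(\sinh\xi-Y)-k(\sinh\xi)\big],
\end{gathered}\tag{12}
$$
where $Y$ is evaluated at $\rho=\tau{\rm e}^{-\xi}$, and
$$
G_0=k'(\sinh\xi-Y)-k'(\sinh\xi),\qquad G_1=-{\rm e}^{-\xi}\big[k^3(\sinh\xi-Y)-k^3(\sinh\xi)\big].\tag{13}
$$
All three integrands, and their $Y$-derivatives, are bounded by ${\rm e}^{-|\xi|}$ times a polynomial in $|Y|$. The function $Y$ is bounded, apart from a logarithm at $\zeta=1$. Its limits are
$$
Y=\eta\cos\theta+O(|\zeta|)\quad(\zeta\to0),\qquad Y=-w\cos\theta+O\Big(\frac{\ln|\zeta|}{|\zeta|}\Big)\quad(\zeta\to\infty).\tag{14}
$$
These estimates justify the limits taken under the integral sign below.

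## IV. Resummed Eikonal Phase

We first integrate over $\xi$ at fixed $Y$. With $t=\sinh\xi$ we have $d\xi=k\,dt$ and ${\rm e}^{-\xi}d\xi=(1-tk)\,dt$. The functions $g_j=\int G_j\,d\xi$ are therefore
$$
g_0(Y)=\int dt\,k(t)\,k'(t-Y),\qquad g_1(Y)=\int dt\,t\,k(t)\,k^3(t-Y).\tag{15}
$$
Both are odd in $Y$. So is the corresponding integral for $\lambda$, namely $-\int dt\,t\,k(t)[k(t-Y)-k(t)]$.

By (14), $Y$ becomes a multiple of $\cos\theta$ as $\tau\to0$ and as $\tau\to\infty$. The three double integrals in (12) then vanish on integrating over $\theta$, and they approach zero like a power of $\tau$. Hence the integrals (6) converge, and the term $d\lambda/d\tau$ does not contribute.

The Fourier transforms of $k$ and $k^3$ are $2K_0(|\omega|)$ and $2|\omega|K_1(|\omega|)$. Since $(tk)'=k^3$, the derivatives $g_0'$ and $g_1'$ are the autocorrelations of $k'$ and $k^3$:
$$
g_j'(Y)=\frac4\pi\int_0^\infty d\omega\,\omega^2K_j^2(\omega)\cos\omega Y .\tag{16}
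$$
We expand the cosine and use the standard moments
$$
\int_0^\infty\omega^nK_j^2\,d\omega=\frac{2^{n-2}}{n!}\,\Gamma\big(\tfrac{n+1}2+j\big)\,\Gamma^2\big(\tfrac{n+1}2\big)\,\Gamma\big(\tfrac{n+1}2-j\big).
$$
The series converges for $|Y|<2$ and continues to all real $Y$ as
$$
g_j(Y)=(2j+1)\,\frac{\pi Y}8\;{}_2F_1\Big(\frac32+j,\frac32-j;\,2;\,-\frac{Y^2}4\Big).\tag{17}
$$
These are combinations of complete elliptic integrals. From (15), $g_0(\infty)=0$ and $g_1(\infty)=2$.

It remains to exchange the integrations over $\tau$ and $\xi$. They do not commute, because the triple integral is only conditionally convergent. Restricting the proper time to $\epsilon<\tau<T$ gives
$$
W_j=\lim\frac{q_j^2}{4\pi}\int d\theta\,d\xi\int_{\epsilon{\rm e}^{-\xi}}^{T{\rm e}^{-\xi}}\frac{d\rho}\rho\;G_j(\xi,Y).\tag{18}
$$
Split the $\rho$ integral into the fixed range $(\epsilon,T)$ and two end pieces. The fixed range gives $g_j$. By (14), the lower end piece tends to $\xi\,G_j(\xi,\eta\cos\theta)$ and the upper one to $-\xi\,G_j(\xi,-w\cos\theta)$. We arrive at our main result,
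$$
\boxed{\;W=\sum_{j=0,1}q_j^2\,\Big[F_j(\kappa,\eta)+\Gamma_j(\eta)-\Gamma_j(\kappa-\eta)\Big]\;}\tag{19}
$$
where
$$
F_j=\frac1{4\pi}\int\frac{d^2\zeta}{|\zeta|^2}\,g_j\big(Y(\zeta)\big),\qquad \Gamma_j(c)=\frac1{4\pi}\int d\theta\,d\xi\;\xi\,G_j(\xi,c\cos\theta).\tag{20}
$$
Here and below, the angular integral in the $\zeta$ plane is done first. Equivalently, one averages over $\pm\zeta$. The integral $F_j$ then converges absolutely, since $g_j$ is odd with bounded derivative and
$$
Y(\zeta)+Y(-\zeta)=-\kappa\,\frac{\ln|1-\zeta^2|}{|\zeta|}.
$$

The functions $\Gamma_j$ are elementary. Insert the Fourier representations of $k$ and $k^3$ into (13). The angular average turns the shift by $c\cos\theta$ into a factor $J_0(\omega c)$. The $\xi$ integrals follow from
$$
\int d\xi\;\xi\sin(\omega\sinh\xi)=\pi K_0(\omega)
$$
and its $\omega$-derivative, understood as distributions. Terms supported at $\omega=0$ are removed by the factor $1-J_0$. This gives
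$$
\Gamma_j(c)=\int_0^\infty d\omega\,\omega K_j^2(\omega)\,\big[1-J_0(\omega c)\big].\tag{21}
$$
Set $c=2\sinh(\chi/2)$. Since $K_0$ is the massive propagator in two dimensions, a Feynman parameter yields
$$
\int d^2r\,K_0^2(r)\,{\rm e}^{i\mathbf c\cdot\mathbf r}=\pi\int_0^1\frac{dx}{1+x(1-x)c^2}=\frac{\pi\chi}{\sinh\chi}.
$$
The case $j=1$ reduces to this one through $K_1^2=\frac12\nabla^2K_0^2-K_0^2$, with the result
$$
\Gamma_0=\frac12\Big(1-\frac\chi{\sinh\chi}\Big),\qquad \Gamma_1=\frac12\big(\chi\coth\chi-1\big).\tag{22}
$$

These are the cusp functions of a scalar and a vector charge. They enter (19) twice, once at the rapidity of the electromagnetic kick and once at that of the total kick. The term $q_j^2\Gamma_j(w)$ is $\pi/4$ times the zero-frequency energy spectrum. At lowest order, this is the combination identified in [17] with radiation reaction.

For $\kappa=0$, Eq. (19) vanishes for every $\eta$, as it must in flat space. It also vanishes when $e=q=0$. It is therefore entirely a mixing term.

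The first order in $G$ can be given in closed form. We average over $\pm\zeta$ and use $\int_0^\infty dr\,r^{-2}\ln|1-r^2{\rm e}^{2i\theta}|=\pi|\sin\theta|$ to obtain
$$
W=\kappa\sum_jq_j^2\Big[\Gamma_j'(\eta)-\frac{g_j(\eta)}{2\eta}\Big]+O(\kappa^2).\tag{23}
$$

## V. The Dilaton Bulk Term

The coupling $a$ enters (19) only through the value of $q$. It appears explicitly at first order in the conversion strength $\sqrt G\,e'/b$. Expanding (1) about (4) gives the vertex
$$
S_\times[\phi,F]=\frac{a\sqrt G}{4\pi}\int d^4x\,\phi\,F_{\mu\nu}F'^{\mu\nu}=-\frac{a\sqrt G}{2\pi}\int_{u=0}dv\,d^2x\;\phi\,F_{iv}\,\partial_i\Omega .\tag{24}
$$
This is the bulk coupling that obstructs the boundary reduction in [4]. We evaluate it to first order in $e'$, so that $\eta=0$ on the world line.

The vertex changes the retarded Green function by one insertion between two retarded propagators. By reciprocity,
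$$
W_\times=\tfrac12S_\times[\phi^{\rm adv},F^{\rm ret}]+\tfrac12S_\times[\phi^{\rm ret},F^{\rm adv}].
$$
Just behind the shock, the advanced fields are the final Coulomb fields, $\phi=q\psi$ and $F_{iv}=-e\,\partial_i\psi$. The retarded fields are the same functions shifted by $\Phi$. Only this relative shift matters, and it is the same at every point inside a thin pulse. Thus
$$
W_\times=\frac{a\sqrt G\,qe}{4\pi}\int d^2x\;\partial_\rho\Omega\;\Big[\partial_\rho\frac{C(\Phi/\rho)}\rho\Big]_{\Phi\ {\rm fixed}},\qquad C(Y)=\int dt\,k(t)\,k(t-Y).
$$
Since $C'=-g_0$ and $C(0)=\pi$, we have $C=\pi\,{}_2F_1(\frac12,\frac12;1;-Y^2/4)$. Carrying out the derivative,
$$
W_\times=-\frac{a\sqrt G\,q\,e\,e'}{2b}\int\frac{d^2\zeta}{|\zeta|^3}\;{\rm Re}\Big(\frac\zeta{\zeta-1}\Big)\;{}_2F_1\Big(\frac12,\frac32;\,1;\,-\frac{Y^2}4\Big).\tag{25}
$$

As a check, set $\kappa=0$. The angular mean of ${\rm Re}[\zeta/(\zeta-1)]$ is zero inside the unit circle and one outside, so that $W_\times=-\pi a\sqrt G\,qee'/b$. On the other hand, Gauss's law with $\phi=q/r$ gives the target the static potential $e/r+a\sqrt G\,qe/r^2$. Integrating the second term along the light-like path of the projectile gives the same phase.

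The bulk term is therefore finite and calculable at every energy. It is smaller than (19) by one power of $\sqrt G\,e'/b$.

## VI. Radiation and the Massless Limit

We now specialize to black holes, for which $\eta=0$ and $w=\kappa$.

The radiation is the free field with data (9), and its momentum can be read off on the plane $u=0$. The flux of light-front momentum is $[(\partial_v\phi^R)^2+(\partial_vB_i)^2]/4\pi$. The flux of transverse momentum is $-[\partial_v\phi^R\,\partial_i\phi^R+\partial_vB_l\,\partial_iB_l]/4\pi$. In the latter, the terms without a factor $\partial_i\Phi$ cancel by parity in $v$. The remaining $v$ integrals are the autocorrelations (16). With $N_j=g_j'(0)-g_j'(Y)$, we find in the final rest frame
$$
P^u=\sum_j\frac{q_j^2}{2\pi}\int\frac{d^2x}{\rho^3}\,N_j,\qquad P_i=\sum_j\frac{q_j^2}{4\pi}\int\frac{d^2x}{\rho^3}\,N_j\,\partial_i\Phi .\tag{26}
$$

The full deflection, including radiation reaction, follows from momentum conservation. The shift by $h$ adds $T_{vv}\,\partial_ih$ to the flux of transverse momentum. The constant part $\partial_ih(0)$ multiplies the total light-front momentum $m$. The remainder is
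$$
\sum_j\frac{q_j^2\,g_j'(0)}{4\pi}\int\frac{d^2x}{\rho^3}\,\partial_1\Phi=-\frac{\pi\kappa}{16b}\,(q^2+3e^2),
$$
because the angular mean of $\partial_1\Phi$ is zero for $\rho<b$ and $-\kappa$ for $\rho>b$.

In the original frame, the radiation removes transverse momentum $P_1+\kappa P^u$ and light-front momentum $P^u$. The deflection angle in the rest frame of the projectile is $\Theta=p_1/\sigma p^u$, where $p$ is the final momentum of the target. Apart from terms independent of the charges,
$$
m\sigma\,\Theta=m\kappa-\frac{\pi\kappa}{16b}\,(q^2+3e^2)-P_1 .\tag{27}
$$
Since $N_j$ is even in $\kappa$ and $\Phi$ is odd, the right side is odd in $\kappa$. Radiation reaction thus cancels every even power that comes from the cusp terms of (19). In particular there is no term in $q_j^2\kappa^2$. The universality of the high energy deflection at order $G^3$ [17] therefore extends to dilaton black holes of any charge and any coupling $a$.

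We turn to the limit $\kappa\to\infty$ of these first-order formulas. Up to a factor independent of $\theta$, the function $Y$ on a circle of radius $|\zeta|$ has the form $\cos n\theta+O(\delta)$. For small circles, $n=2$ and $\delta=|\zeta|$. For large circles, $n=1$ and $\delta=\ln|\zeta|/|\zeta|$.

The pure cosine gives zero in the angular integral of the odd function $g_j$. Any fixed level lies between the perturbed and unperturbed cosines only on a set of angles of measure $O(\sqrt\delta)$. As $g_j$ has bounded variation, its angular integral is $O(\sqrt\delta)$, uniformly in $\kappa$.

It follows that $F_j$ is bounded uniformly in $\kappa$, and that dominated convergence applies. Using $g_0(\infty)=0$, $g_1(\infty)=2$ and $\chi\simeq2\ln\kappa$, we get
$$
W=-e^2\ln\kappa+e^2\Big(c_1+\frac12\Big)-\frac{q^2}2+o(1),\qquad c_1=-\frac1{2\pi}\int\frac{d^2\zeta}{|\zeta|^2}\,{\rm sgn}\,\Lambda,\tag{28}
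$$
where $\Lambda=\ln|1-\zeta|+{\rm Re}\,\zeta$.

The growing powers of $Gs/mb$ have summed to a logarithm, and the dilaton contributes only a constant. Suppose both bodies are in this regime. Adding (5), (28) and the corresponding term of the projectile, the $b$-dependence of these contributions to the conservative phase is
$$
-\big[\,2Gs-(e+e')^2\,\big]\ln b .
$$

The radiation behaves differently. For $|\zeta|<1/2$ we have $N_j\le{\rm const}\cdot\min(1,\kappa^2|\zeta|^2)$, while the rest of the plane contributes a bounded amount to $P^u$. Rescale $\zeta$ by $1/\kappa$ and apply dominated convergence, with $Y\to\frac12\kappa|\zeta|\cos2\theta$. Eq. (16) gives
$$
\int_0^\infty\frac{dY}{Y^2}\,N_j=2\int_0^\infty d\omega\,\omega^3K_j^2=\frac23\,(1+j),
$$
and hence
$$
P^u\simeq\frac{2\kappa}{3\pi b}\,(q^2+2e^2).\tag{29}
$$
Let $\Theta_{\rm cm}=4G\sqrt s/b\ll1$ be the centre-of-mass deflection angle. The fraction of the target's energy carried away by photons and dilatons tends to
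$$
\frac{P^u}m\longrightarrow\frac{\Theta_{\rm cm}^2}{12\pi}\;\frac{q^2+2e^2}{Gm^2}.\tag{30}
$$
The emission comes from $\rho\sim b/\kappa=8Gm/\Theta_{\rm cm}^2$, which is far outside the horizon.

Eq. (30) remains finite when $m$, $e$ and $q$ vanish together. For an extremal black hole it equals $(2+3a^2)\,\Theta_{\rm cm}^2/12\pi$. A light extremal black hole thus has the same shock wave as a Schwarzschild one, as found in [4], but its collisions radiate a finite fraction of the energy into photons and dilatons.

## VII. Comparison with Perturbation Theory

All derivatives of $g_j$ are bounded. Its Taylor series, averaged over $\pm\zeta$, therefore gives the asymptotic expansion of (19). As in [11,12], the coefficients follow from the two dimensional bubble integral,
$$
\int\frac{d^2\zeta\;\zeta^n\bar\zeta^{\,l}}{|\zeta|^{2\alpha}|1-\zeta|^{2\beta}}=\pi\,\frac{\Gamma(1-\alpha)\Gamma(1-\beta)\Gamma(\alpha+\beta-1)}{\Gamma(\alpha)\Gamma(\beta)\Gamma(2-\alpha-\beta)}\;r_nr_l,\qquad r_n=\frac{(1-\alpha)_n}{(2-\alpha-\beta)_n},\tag{31}
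$$
continued in $\alpha$. Each factor $\ln|1-\zeta|$ is generated by $-\frac12\partial_\beta$ at $\beta=0$.

Write $\ell=\ln2$, and let $\mu_n$ be the moment of $({\rm Re}\,\zeta)^n$ at $\alpha=5/2$. With $p=1-4\ell\beta+8\ell^2\beta^2+\dots$,
$$
\mu_0=-\tfrac{4\pi}9\beta(1+2\beta)^2p,\qquad \mu_1=-\tfrac{4\pi}3\beta(1+2\beta)\,p,\qquad \mu_2=-\tfrac{4\pi}3\beta+O(\beta^2),\qquad \mu_3=O(\beta).
$$
Denoting $\int d^2\zeta\,|\zeta|^{-5}f$ by $\langle f\rangle$, we obtain
$$
\begin{gathered}
\langle\Lambda^2\rangle=\tfrac{4\pi}9(1+2\ell),\qquad \langle\Lambda^3\rangle=\tfrac{2\pi}3(4\ell^2+4\ell-1),\\
\langle\Lambda^2\,{\rm Re}\,\zeta\rangle=\tfrac{8\pi}3\ell,\qquad \langle\Lambda^2\partial_1\Lambda\rangle=\tfrac{2\pi}3(4\ell^2-1).
\end{gathered}\tag{32}
$$
The last entry follows from $\partial_1\Lambda=|\zeta|\,\partial_{|\zeta|}\Lambda-{\rm Re}\,\zeta$ and an integration by parts. For $\eta=0$,
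$$
W=-\frac\pi{16}(q^2+3e^2)\,\kappa-\frac1{12}(q^2+2e^2)\,\kappa^2+\frac\pi{512}(3q^2+5e^2)(4\ell^2+4\ell-1)\,\kappa^3+O(\kappa^4).\tag{33}
$$
The first electromagnetic term, $-3\pi Ge^2E/4b$, is the high energy limit of the corresponding term in Eq. (26) of [6].

Next, Eq. (26) above gives the radiated energy $\sigma P^u$ in the rest frame of the projectile. Including the known graviton contribution [18],
$$
E_{\rm rad}=\frac\pi8(1+2\ell)\,\big(35\,Gm^2+5e^2+3q^2\big)\,\frac{G^2m'^2\sigma^3}{b^3}+\dots\tag{34}
$$
For an extremal black hole with $a=\sqrt3$, the bracket is $64\,Gm^2$. This reproduces the coefficient $8\pi(1+2\ell)$ of maximal supergravity [18].

The scalar terms can be compared with Eqs. (18)–(23) of [8]. There the correction to the angle is written as $(q^2/mm')\sum_n\Theta_n(m'/b)^n$, with $G=1$. Our conservative part comes from (33). Our dissipative part is its difference from the total (27).

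| Coefficient | Present result | Limit $\sigma\to\infty$ of [8] |
|---|---|---|
| $\Theta_2^{\rm cons}$ | $-\pi/4$ | same |
| $\Theta_3^{\rm cons}$ | $-8\sigma/3$ | same |
| $\Theta_3^{\rm diss}$ | $8\sigma/3$ | same |
| $\Theta_4^{\rm diss}$ | $-\frac{9\pi}2\ell\,\sigma^2$ | same |
| $\Theta_4^{\rm cons}$ | $\frac{9\pi}{16}(8\ell^2+8\ell-2)\,\sigma^2$ | $\frac{9\pi}{16}(8\ell^2+10\ell-1)\,\sigma^2$ |

The last entries differ by $\frac{9\pi}{16}(1+2\ell)\sigma^2$. Two facts support our value:

1. It is reproduced without using (19), by subtracting the published $\Theta_4^{\rm diss}$ from the total (27).
2. The cubic term of the radiated transverse momentum $P_1+\kappa P^u$ is proportional to $2\langle\Lambda^2\rangle-\langle\Lambda^2\partial_1\Lambda\rangle=\frac{2\pi}9(7+8\ell-12\ell^2)$. The same combination occurs for gravitons in [11], where it is reported to match the full $G^4$ impulse.

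The difference also has a simple form. Let $V$ be the velocity, and let $\mathcal T$ be the coefficient of $\ln(\sigma V/2)$ in Eq. (20) of [8]. At high energy, $\mathcal T\to-\frac{9\pi}4(1+2\ell)\sigma^2$, so adding $\mathcal T/4$ to that formula removes the discrepancy. At low velocity, $\mathcal T/4\to-\pi/4V^2$. The first two orders of such a shift can be absorbed into the two tidal coefficients of the formula, which are fixed by matching [7,19].

We therefore suspect that a term $\mathcal T/4$ is missing there. We have not repeated the three-loop calculation, so this explanation remains a conjecture.

## VIII. Conclusion

We have determined how gravity mixes with electromagnetism and the dilaton in eikonal scattering. The first charge-dependent correction to the phase $-2(Gs-ee')\ln b$ is Eq. (19), valid to all orders in both interactions. It needs no extremality condition. It is present even without a dilaton, so the decoupling of Einstein–Maxwell theory is a property of the leading order only. The bulk term specific to dilaton gravity is given by (25), and is further suppressed by $\sqrt G\,e'/b$.

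For black holes, the charges drop out of the high energy deflection at order $G^3$. In the massless limit their contribution to the conservative phase grows only logarithmically. They nevertheless leave the finite contribution (30) to the radiated fraction of the energy.

These results are of first order in the self-fields and of leading order in $1/\sigma$. The reduction to the shock background rests on the usual power counting of section II, for which we have given no rigorous error bound. Within that background, no expansion in $\kappa$ or $\eta$ has been made in deriving (19). A test of (33) at the next order, and a re-examination of the one discrepant coefficient, could both be carried out with existing multi-loop methods.
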